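\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}

\title[A short proof of the hydrostatic approximation]{A short proof of the
hydrostatic approximation of the Navier--Stokes--Maxwell system with a
transverse magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the theorem of Raees and Zhao that the
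scaled Navier--Stokes--Maxwell system in a strip, with a transverse magnetic
field, is locally well-posed in Gevrey-2 class uniformly in the aspect ratio.
The proof rests on one energy inequality for the difference of two solutions.
It needs only a positive lower bound on the magnetic field, in place of
closeness to a constant. The same inequality gives the rate of convergence to
the hydrostatic system, and global well-posedness with exponential decay for
small data.
\end{abstract}
\maketitle

\section{Introduction.}

A conducting fluid in a thin layer is often described by a hydrostatic model,
which neglects the vertical acceleration. If the displacement current is kept
in Amp\`ere's law, the magnetic field obeys a damped wave equation, and the
model is the formal limit of the Navier--Stokes--Maxwell system as the
thickness tends to zero. Liu, Paicu and Zhang \cite{LPZ} justified this limit
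for Gevrey-2 data when the magnetic field lies in the plane of the flow. Raees
and Zhao \cite{RZ} treated a magnetic field perpendicular to that plane. Their
main theorem provides a solution on a time interval independent of the
thickness. We derive this theorem, their convergence rate and their global
result from a single inequality.

\subsection{The re-scaled equations and the hydrostatic system.}
Fix $\alpha,\beta,\gamma>0$ and let $S=\mathbb R\times(0,1)$. For an aspect
ratio $\eps\in[0,1]$, put
\[
 J=\operatorname{diag}(1,\eps),\qquad \nabla_\eps=(\eps\pa_x,\pa_y),\qquad
 \Delta_\eps=\eps^2\pa_{xx}+\pa_{yy}.
\]
The system of \cite{RZ} for the velocity $U=(u,v)$, the electric field $(e,f)$
and the magnetic field $b=1+h$ is
\begin{equation}\label{eq:full}
\begin{cases}
 J^2(\pa_t+U\cdot\nabla-\Delta_\eps)U+\nabla p=\alpha b\,(f,-e)-\alpha b^2U,\\
 \beta\pa_{tt}h+\pa_th-\gamma\Delta_\eps h+U\cdot\nabla h=0,\\
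 \operatorname{div}U=\operatorname{div}(e,f)=0,\qquad \pa_th=\pa_ye-\pa_xf,\\
 (U,f,h)|_{y=0,1}=0,\qquad
 (U,e,f,h)|_{t=0}=(U_\ini,e_\ini,f_\ini,h_\ini).
\end{cases}
\end{equation}
The hydrostatic system is the case $\eps=0$. By Faraday's law, the wall
condition $\pa_ye=0$ of \cite{RZ} is contained in $f=h=0$. The data are
always square integrable and satisfy the divergence and boundary conditions in
\eqref{eq:full}.

\subsection{Elimination of the electric field.}
Write $\nabla^\perp=(\pa_y,-\pa_x)$ and $\phi=\int_0^ye\,dy'$, so that
$(e,f)=\nabla^\perp\phi$. The function $\phi(\cdot,1)$ is constant and square
integrable, hence zero, and $\Delta\phi=\pa_th$. Thus
$(f,-e)=-R\pa_th$, where $R=\nabla\Delta_D^{-1}$ and $\Delta_D$ is the
Dirichlet Laplacian of $S$. With $q=p+\alpha\phi$, the system
\eqref{eq:full} is equivalent to the following one for $Z=(U,h)$:
\begin{equation}\label{eq:red}
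\begin{cases}
 J^2(\pa_t+U\cdot\nabla-\Delta_\eps)U+\alpha b^2U+\alpha hR\pa_th+\nabla q=0,\\
 \beta\pa_{tt}h+\pa_th-\gamma\Delta_\eps h+U\cdot\nabla h=0,
\end{cases}
\end{equation}
with $\pa_th|_{t=0}=h_\ini^1:=\pa_ye_\ini-\pa_xf_\ini$. Every pair $Z=(U,h)$
below satisfies $\operatorname{div}U=0$ and $Z|_{y=0,1}=0$. As usual, the
first equation is tested against the divergence-free fields in $H^1_0(S)^2$,
which are the fields $\nabla^\perp\psi$ with $\psi\in H^2_0(S)$, and the
pressure is recovered afterwards as a distribution.

\subsection{Main results.}
Since $v=-\int_0^y\pa_xu\,dy'$, hydrostatic equations lose a horizontal
derivative. Without a magnetic field, this causes linear ill-posedness
\cite{Ren}, and well-posedness is known for analytic data \cite{PZZ} and for
convex Gevrey data \cite{GMV}. Convexity is also assumed for the MHD-wave system
in \cite{LZX}. For equations of second order in time, Gevrey-2 regularity
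compensates for the loss; see \cite{LRX} for the hyperbolic Prandtl equations
and \cite{PZ,LY} for the hyperbolic Navier--Stokes equations in a strip. Raees
and Zhao observed that in \eqref{eq:full} this mechanism applies to $h$, while
the Lorentz force damps $v$.

\subsubsection{Notation and conventions.}
Fix $s\ge10$ and $\delta_0>0$. Let $\Lambda$ be the Fourier multiplier in $x$
with symbol $\langle\xi\rangle=(1+\xi^2)^{1/2}$. The space $\cG^{\delta;r}$ has
the norm
\[
 \|g\|_{\delta;r}=\|e^{\delta\Lambda^{1/2}}\Lambda^rg\|_{L^2(S)}.
\]
When the radius $\delta$ is omitted, it equals
$\delta_0-\lambda(t)\in[0,\delta_0]$, where $\lambda$ is smooth and
increasing. We then write
\[
 A_r=e^{(\delta_0-\lambda(t))\Lambda^{1/2}}\Lambda^r,\qquad
 \|g\|_r=\|A_rg\|_{L^2(S)},\qquad
 \|g\|_{r,\infty}=\|A_rg\|_{L^\infty_yL^2_x}.
\]
The inner product of $\|\cdot\|_r$ is $\langle\cdot,\cdot\rangle_r$, and that of
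$L^2(S)$ is $(\cdot,\cdot)$. Tuples carry the Euclidean norm. The constants
$C$, and those implied by $\lesssim$, depend only on
$\alpha,\beta,\gamma,s,\delta_0$ and the lower bound $m$ in \eqref{eq:data}.

A \emph{Gevrey-2 solution} on $[0,T]$ is a weak solution such that, for some
$\delta>0$, the functions $U,e,f,h$ and their first $y$-derivatives belong to
$L^\infty(0,T;\cG^{\delta;0})$, and $\pa_tu\in L^2(0,T;\cG^{\delta;0})$.

\subsubsection{Statements of the theorems.}

\begin{theorem}[Local well-posedness]\label{thm:local}
Assume that
\begin{equation}\label{eq:data}
 \|\pa_y(u_\ini,e_\ini,f_\ini,h_\ini)\|^2_{\delta_0;s+\frac12}\le C_\ini,
 \qquad 1+h_\ini\ge m>0.
\end{equation}
There are $K,T_0>0$ such that, for every $\eps\in[0,1]$, the system
\eqref{eq:full} has exactly one Gevrey-2 solution on $[0,T_0]$. With
$\lambda(t)=Kt$, it satisfies on this interval
\begin{equation}\label{eq:u}
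 \|u\|^2_{\frac{\delta_0}2;s}+\|\pa_yu\|^2_{\frac{\delta_0}2;s-2}
 +\int_0^{T_0}\Big(\|u\|^2_{\frac{\delta_0}2;s+\frac14}
 +\|\pa_tu\|^2_{s-2}\Big)dt\lesssim C_\ini.
\end{equation}
If also $\|h_\ini\|^2_{\delta_0;s+\frac12}\le c_0$ for some $c_0>0$, then $K$
and $T_0$ can be chosen, independently of $\eps$, so that
\begin{multline}\label{eq:h}
 \|\pa_yh\|^2_{\frac{\delta_0}2;s-\frac34}+\|h\|^2_{\frac{\delta_0}2;s-\frac14}
 +\int_0^{T_0}\Big(\|\pa_yh\|^2_{\frac{\delta_0}2;s-\frac12}
 +\|h\|^2_{\frac{\delta_0}2;s}+\|\pa_th\|^2_{s-\frac34}\Big)dt\\
 \lesssim c_0+\|\pa_yh_\ini\|^2_{\frac{\delta_0}2;s-\frac34}.
\end{multline}
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{RZ} assumes the first bound in \eqref{eq:data} and
$\|h_\ini\|^2_{\delta_0;s+1/2}\le c_0$ with $c_0$ small. It asserts
\eqref{eq:h} without the last term. At $t=0$, that assertion requires
\begin{equation}\label{eq:nec}
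 \|\pa_yh_\ini\|^2_{\frac{\delta_0}2;s-\frac34}\lesssim c_0.
\end{equation}
This does not follow from the printed hypotheses: take
$h_\ini=a(x)\sin n\pi y$ with $n$ large. It is used, in a stronger norm, in the
proof of \cite[Lemma 2.1]{RZ}, and must be read as an assumption there. For
small $c_0$, \eqref{eq:nec} gives $|h_\ini|\le\frac12$, so
Theorem~\ref{thm:local} applies with $m=\frac12$. We therefore obtain the
conclusions of \cite[Theorem 1.1]{RZ} for all data for which they hold at
$t=0$.
\end{remark}

\begin{remark}
We take $\eps\le1$, as in \cite[Remark 1.1]{RZ}. Any bounded range of $\eps$
works in the same way, and some bound is necessary. Indeed, if \eqref{eq:u} and
\eqref{eq:h} held as $\eps\to\infty$, testing with $U$ would give
$\eps^4\int\|\pa_xv\|_{L^2}^2\,dt=O(\eps^2)$. Then $\pa_{xx}u\to0$ in
distributions, and the bound on $\pa_tu$ would force $u_\ini=0$.
\end{remark}

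The next two statements contain Theorems 1.2 and 1.3 of \cite{RZ}. The linear
ill-posedness result of that paper is independent of these, and we do not
discuss it.

\begin{theorem}[Convergence rate]\label{thm:rate}
Let $(U^\eps,h^\eps)$ be the solutions given by Theorem~\ref{thm:local}. There
is a constant $C'$, independent of $\eps$, such that on $[0,T_0]$
\[
 \big\|\big(u^\eps-u^0,\;h^\eps-h^0,\;\pa_y(h^\eps-h^0)\big)
 \big\|^2_{\frac{\delta_0}2;s}\le C'\eps^4.
\]
\end{theorem}

\begin{theorem}[Global well-posedness]\label{thm:global}
There are $\kappa_0>0$ and $\theta=\theta(\alpha,\beta,\gamma)>0$ with the
following property. If
$\|\pa_y(u_\ini,e_\ini,f_\ini,h_\ini)\|_{\delta_0;s+\frac12}\le\kappa\le\kappa_0$,
then for every $\eps\in[0,1]$ the system \eqref{eq:full} has exactly one global
Gevrey-2 solution, and
\[
 \|(u,\pa_yh)\|^2_{\frac{\delta_0}2;s}\lesssim\kappa^2e^{-\theta t}
 \qquad\text{for all }t\ge0.
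\]
\end{theorem}

The proof in \cite{RZ} subtracts a linear evolution, expands the Lorentz force,
and closes a smallness bootstrap for the remainder. The convergence rate and
the global result each need a further set of nonlinear estimates. Three changes
remove these steps.
\begin{enumerate}
\item Our energy gives $h$ the same horizontal regularity as $u$. It then
controls $u,h,e,f$ in one Banach algebra, and the Lorentz force, apart from the
damping, is estimated in one line. In \cite{RZ}, $h$ has a quarter of a
derivative less, which has to be recovered in each of these terms.
\item We keep $b^2$ as a positive coefficient, and bound every error using at
most the power $\frac34$ of the dissipation. Young's inequality then absorbs
errors of any size. No smallness is needed, so there is no linear evolution to
subtract.
\item We estimate the difference of two solutions from the start. Comparison
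with zero gives existence and decay, comparison with a second solution gives
uniqueness, and comparison with the hydrostatic solution gives the rate.
\end{enumerate}

Several ingredients come from earlier work. The use of the damping of $v$, the
cancellation of the linear electric force, and the two tests of the momentum
equation are taken from \cite{RZ}. Exponential Fourier weights with a moving
radius go back to \cite{FT,LO}. Treating a wave equation as a first-order system
that loses half a derivative follows \cite[Section 2.1]{LMY} and \cite{LRX}.
Decaying weights like that of Section~\ref{sec:global} appear in \cite{PZ,RZ}.
Comparison with a smoother solution is the classical weak--strong method; see
\cite{GNT} for its use in a hydrostatic limit. Every estimate that we need is
proved below.

\section{Local well-posedness in Gevrey-2 class}

\subsection{The energy.}
Let $\mu(t)\in(0,1]$ be smooth and nonincreasing. We take $\mu=1$ in every
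application except Section~\ref{sec:global}. For $r\ge5$, define the energy
norm and the dissipation of $Z=(U,h)$ by
\begin{align*}
 [Z]_r^2&=\|JU\|_r^2+\|(\nabla_\eps JU,\sqrt\alpha\,U)\|^2_{r-\frac32}
 +\|(\beta\pa_th,\ \beta\pa_th+h,\ \sqrt{2\beta\gamma}\,\nabla_\eps h)\|^2_{r-\frac12}
 +\mu^2\|h\|_r^2,\\
 \cD_r(Z)&=\|(\nabla_\eps JU,U)\|_r^2+\|\pa_tJU\|^2_{r-\frac32}
 +\|(\pa_th,\nabla_\eps h)\|^2_{r-\frac12}.
\end{align*}
We also put $\|g\|_*=\|g\|_r+\|g\|_{2,\infty}$. The product estimate
\eqref{eq:prod} of the Appendix gives
$\|g_1g_2\|_*\lesssim\|g_1\|_*\|g_2\|_*$.

If $g|_{y=0}=0$, integration in $y$ gives, for every $\rho$,
\begin{equation}\label{eq:y}
 \|g\|_\rho\le\|g\|_{\rho,\infty}\le\|\pa_yg\|_\rho,\qquad
 \|g\|^2_{\rho,\infty}\le2\|g\|_\rho\|\pa_yg\|_\rho.
\end{equation}
In particular, $\|v\|_{\rho,\infty}\le\|u\|_{\rho+1}$. On the mode
$e^{ix\xi}\sin n\pi y$, the operator $-\Delta_D^{-1}$ divides by
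$\xi^2+n^2\pi^2$. Hence $\|Rg\|_r\le\|g\|_{r-1}$ and
$\|Rg\|_{2,\infty}\le\|Rg\|_2+\|\pa_yRg\|_2\le2\|g\|_2$. These facts give
\begin{equation}\label{eq:basic}
 \|U\|_{r-1}+\|U\|_{r-\frac32,\infty}+\|\nabla JU\|_{r-\frac32}
 +\|u\|_*+\mu\|h\|_*+\|R\pa_th\|_*\lesssim[Z]_r.
\end{equation}
For two pairs $Z_1,Z_2$, the product estimate and \eqref{eq:y} also give
\begin{equation}\label{eq:bil}
\begin{split}
 \|U_1\cdot\nabla h_2\|_{r-\frac34}
 &\lesssim\|u_1\|_*\big(\|h_2\|_{r+\frac14}+\|h_2\|_{3,\infty}\big)
 +\|v_1\|_{r-\frac34,\infty}\|\pa_yh_2\|_{r-\frac34}\\
 &\lesssim\mu^{-1}\big([Z_1]_r[Z_2]_{r+\frac14}+[Z_1]_{r+\frac14}[Z_2]_r\big).
\end{split}
\end{equation}

\subsection{Uniform estimate for the difference of two solutions.}
Let $Z=(U,h)$ solve \eqref{eq:red}, and let $Z'=(U',h')$ solve it with
right-hand sides $F$ and $G$. We use this setting in two cases:
\begin{itemize}
\item[(a)] $Z$ is a Galerkin solution from Section~\ref{sec:exist}, and $Z'$,
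$F$, $G$ vanish.
\item[(b)] $Z$ and $Z'$ are weak solutions with the same initial data, the
norms $[Z]_{r+2}$ and $[Z']_{r+2}$ are bounded, and $\cD_{r+2}(Z)$,
$\cD_{r+2}(Z')$ and $\|(F,G)\|_r^2$ are integrable in time.
\end{itemize}

\begin{proposition}\label{prop:main}
Let $c=\min(1,\alpha m^2/4,\beta,\gamma)$. There is a constant $C_*\ge1$,
independent of $\eps\in[0,1]$ and $r\in[5,s]$, with the following property. If
\begin{equation}\label{eq:hyp}
 b\ge\frac m2,\qquad [Z]_r+[Z']_{r+2}\le\mu M,\qquad
 \dot\lambda\ge C_*(\mu+M+M^8)
\end{equation}
on a time interval, for some $M=M(t)>0$, then on that interval
\begin{equation}\label{eq:main}
 \frac d{dt}[Z-Z']_r^2+\dot\lambda\,[Z-Z']^2_{r+\frac14}+c\,\cD_r(Z-Z')
 \le C\|(F,G)\|_r^2.
\end{equation}
\end{proposition}

\begin{proof}
Put $(W,k)=Z-Z'$, $w=JW$ and $a=b^2-1$. Subtracting the equations gives
\begin{align}
 J^2(\pa_t-\Delta_\eps)W+\alpha W+\nabla(q-q')
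 &=-J(U\cdot\nabla w+W\cdot\nabla JU')-\alpha aW-N,\label{eq:W}\\
 \beta\pa_{tt}k+\pa_tk-\gamma\Delta_\eps k&=-H-G,\label{eq:k}
\end{align}
where
\[
 N=\alpha\big((2+h+h')kU'+kR\pa_th+h'R\pa_tk\big)+F,\qquad
 H=W\cdot\nabla k+W\cdot\nabla h'+U'\cdot\nabla k.
\]
Write $\cE=[Z-Z']_r^2$, $\cK=[Z-Z']^2_{r+1/4}$, $\cD=\cD_r(Z-Z')$ and
$P=M+M^2$. Then $\cE\le\cK$ and $\cE^{1/2}\le\mu M$. We will bound every error
by a multiple of
\[
 \cQ=(\mu+M)\cK+P\cE^{\frac14}\cD^{\frac34}
 +\big(P\cE^{\frac12}+\|(F,G)\|_r\big)\cD^{\frac12}.
\]
By \eqref{eq:basic}, used at index $r+2$ for $Z'$, we have
\[
 \|(h,h')\|_*\lesssim M,\qquad
 \|(u,U',R\pa_th)\|_*+\|\nabla JU'\|_r\lesssim\mu M,\qquad
 \|(\mu k,R\pa_tk)\|_*\lesssim\cE^{\frac12}.
\]
The algebra property and \eqref{eq:bil} therefore give
\begin{equation}\label{eq:sources}
 \|a\|_*\lesssim P,\qquad \|N\|_r\lesssim P\cE^{\frac12}+\|F\|_r,\qquad
 \|H\|_{r-\frac34}\lesssim M\cK^{\frac12}.
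\end{equation}
From the last inequality in \eqref{eq:y}, the bound
$\|\pa_yW\|_2\le\|\nabla w\|_2\lesssim\cE^{1/2}$, and
$\|W\|^2_{r-1/2}\le\|W\|_{r-1}\|W\|_r$, we also get
\begin{equation}\label{eq:interp}
 \|w\|_{r,\infty}+\|W\|_{2,\infty}+\|W\|_{r-\frac12}\lesssim(\cE\cD)^{\frac14}.
\end{equation}

\smallskip\noindent\emph{Control on the velocity.}
Test \eqref{eq:W} with $A_r^2W$. Since $(U\cdot\nabla A_rw,A_rw)=0$,
\begin{multline*}
 \langle\pa_tw,w\rangle_r+\|\nabla_\eps w\|_r^2+\alpha\|bA_rW\|_{L^2}^2
 =-([A_r,u]\pa_xw,A_rw)-([A_r,v]\pa_yw,A_rw)\\
 -\langle W\cdot\nabla JU',w\rangle_r-\alpha([A_r,a]W,A_rW)-\langle N,W\rangle_r.
\end{multline*}
Call the first four terms on the right $I_1,\dots,I_4$. Apply
Lemma~\ref{lem:prod} in $x$, with $\sigma=\frac14$ for $I_1$ and $\sigma=0$ for
$I_2,I_4$, and then H\"older's inequality in $y$:
\begin{align*}
 |I_1|&\lesssim\|u\|_*\big(\|w\|_{r+\frac14}+\|w\|_{3,\infty}\big)\|w\|_{r+\frac14}
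 \lesssim M\cK,\\
 |I_2|&\lesssim\big(\|v\|_2\|\pa_yw\|_r+\|v\|_r\|\pa_yw\|_2\big)\|w\|_{r,\infty}
 \lesssim M\cE^{\frac14}\cD^{\frac34},\\
 |I_3|&\lesssim\|W\|_r\|\nabla JU'\|_r\|w\|_{r,\infty}
 \lesssim M\cE^{\frac14}\cD^{\frac34},\\
 |I_4|&\lesssim\|a\|_*\big(\|W\|_{r-\frac12}+\|W\|_{2,\infty}\big)\|W\|_r
 \lesssim P\cE^{\frac14}\cD^{\frac34}.
\end{align*}
For $I_2$ we used $\|v\|_r\le\|W\|_r+\|U'\|_r\lesssim\cD^{1/2}+M$ and
$\|\pa_yw\|_2\le\min(M,\cD^{1/2})$. With \eqref{eq:sources} and $b\ge m/2$, we
obtain
\begin{equation}\label{eq:1}
 \langle\pa_tw,w\rangle_r+c\|(\nabla_\eps w,W)\|_r^2\le C\cQ.
\end{equation}

\smallskip\noindent\emph{Control on its gradient.}
Test \eqref{eq:W} with $A_{r-3/2}^2\pa_tW$. By \eqref{eq:prod},
\eqref{eq:basic} and \eqref{eq:interp},
\[
 \|U\cdot\nabla w+W\cdot\nabla JU'\|_{r-\frac32}\lesssim M\cE^{\frac12},\qquad
 \|aW\|_{r-\frac12}\lesssim P(\cE\cD)^{\frac14}.
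\]
The transport terms are paired with $\pa_tw$. The terms $aW$ and $N$ are paired
with $\pa_tW$, and incompressibility gives
$\|\pa_tW\|_{r-5/2}\lesssim\|\pa_tw\|_{r-3/2}\le\cD^{1/2}$. Hence, with
$X=(\nabla_\eps w,\sqrt\alpha\,W)$,
\begin{equation}\label{eq:2}
 \langle\pa_tX,X\rangle_{r-\frac32}+\|\pa_tw\|^2_{r-\frac32}\le C\cQ.
\end{equation}

\smallskip\noindent\emph{Control on the magnetic field.}
Test \eqref{eq:k} with $A^2_{r-1/2}(2\beta\pa_tk+k)$. We have
$\|2\beta\pa_tk+k\|_{r-1/4}\lesssim\cK^{1/2}$ and
$\|2\beta\pa_tk+k\|_{r-1/2}\lesssim\cD^{1/2}$. Hence, with
$Y=(\beta\pa_tk,\beta\pa_tk+k,\sqrt{2\beta\gamma}\,\nabla_\eps k)$,
\begin{equation}\label{eq:3}
 \langle\pa_tY,Y\rangle_{r-\frac12}+\beta\|\pa_tk\|^2_{r-\frac12}
 +\gamma\|\nabla_\eps k\|^2_{r-\frac12}
 \le C\big(\|H\|_{r-\frac34}\cK^{\frac12}+\|G\|_r\cD^{\frac12}\big)\le C\cQ.
\end{equation}
The last part of the energy needs only the Cauchy--Schwarz inequality and
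$\dot\mu\le0$:
\begin{equation}\label{eq:4}
 \langle\pa_t(\mu k),\mu k\rangle_r
 \le\mu\|\pa_tk\|_{r-\frac14}\|\mu k\|_{r+\frac14}\le C\mu\cK.
\end{equation}

\smallskip\noindent\emph{Conclusion.}
For every $g$ and $\rho$,
\[
 \langle\pa_tg,g\rangle_\rho
 =\frac12\frac d{dt}\|g\|_\rho^2+\dot\lambda\|g\|^2_{\rho+\frac14}.
\]
Add \eqref{eq:1}--\eqref{eq:4} and use Young's inequality. Since $\cE\le\cK$
and $P^2+P^4\lesssim M+M^8$, we get, for a suitable $C_*$,
\[
 \frac12\frac{d\cE}{dt}+\dot\lambda\cK+c\cD\le C\cQ
 \le\frac c2\cD+\frac{C_*}2(\mu+M+M^8)\cK+C\|(F,G)\|_r^2.
\]
This gives \eqref{eq:main}.

It remains to justify the three tests. In case (a), the solution is smooth in
time and the test functions belong to the Galerkin spaces. In case (b), the
left sides of \eqref{eq:W}--\eqref{eq:k} have constant coefficients, and the
right sides are square integrable in time for $\|\cdot\|_r$. Extend $(W,k)$
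and the right sides by zero to earlier times, which preserves the equations
because the data vanish. Cut off the high $x$-frequencies and mollify in $t$.
The tests are now legitimate. Integrate the three resulting identities in time,
then remove the mollifier and the cutoff, in that order. The identities persist,
and $\cE$ agrees almost everywhere with an absolutely continuous function that
vanishes at the initial time.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}.}\label{sec:exist}
Take $\mu=1$ and $r=s-\frac12$.

\subsubsection{Existence.}
We have $U_\ini=\nabla^\perp\psi_\ini$ with $\psi_\ini\in H_0^2(S)$. At radius
$\delta_0$, \eqref{eq:y} gives
\begin{equation}\label{eq:init}
 [Z(0)]_r\lesssim\|\pa_{yy}\psi_\ini\|_{\delta_0;r+1}
 +\|\pa_yh_\ini\|_{\delta_0;r}+\|h^1_\ini\|_{\delta_0;r}\lesssim\sqrt{C_\ini}.
\end{equation}
Choose $\chi_1,\chi_2,\ldots\in C_c^\infty(0,1)$ with dense span in
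$H_0^2(0,1)$, and let
\[
 V_n=\Big\{\sum_{j\le n}a_j(x)\chi_j(y):\ a_j\in L^2(\mathbb R),\
 \operatorname{supp}\hat a_j\subset[-n,n]\Big\}.
\]
A \emph{Galerkin solution} is a pair $Z=(\nabla^\perp\psi,h)$, with
$\psi,h\in V_n$, that satisfies \eqref{eq:red} when tested against
$\nabla^\perp V_n\times V_n$. Its data are chosen in $V_n$ so as to converge in
the three norms in the middle of \eqref{eq:init}. On $V_n$, all our spatial
norms are bounded by the $L^2$ norm, and
$\|J\nabla^\perp\psi\|_{L^2}\ge\|\psi\|_{L^2}$. So $(\psi,h,\pa_th)$ solves an
ordinary differential equation in the Hilbert space $V_n^3$ with a continuous
polynomial right side. The solution exists as long as $[Z]_r$ stays bounded.

For large $n$, we have $b(0)\ge3m/4$ and $[Z(0)]_r\le M_0:=C\sqrt{C_\ini}$.
Choose
\[
 M=2M_0,\qquad K\ge C_*(1+M+M^8),\qquad \lambda(t)=Kt,\qquad
 T_0\le\frac{\delta_0}{4K}.
\]
As long as $[Z]_r\le M$ and $b\ge m/2$, Proposition~\ref{prop:main} with $Z'=0$
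gives
\begin{equation}\label{eq:bound}
 [Z(t)]_r^2+\int_0^t\big(K[Z]^2_{r+\frac14}+c\,\cD_r(Z)\big)d\tau\le M_0^2.
\end{equation}
By \eqref{eq:y} at radius zero and the Sobolev inequality in $x$, it follows
that
\[
 \|h(t)-h(0)\|^2_{L^\infty}
 \lesssim\|h(t)-h(0)\|_{0;1}\|\pa_y(h(t)-h(0))\|_{0;1}\lesssim tM_0^2.
\]
If $T_0M_0^2/m^2$ is small enough, both conditions therefore remain strict. By
continuity they hold on $[0,T_0]$, for all $\eps$ and all large $n$.

Fix $\eps$. By \eqref{eq:bound}, the Galerkin solutions are bounded in
$H^1\cap L^\infty$ on $(0,T_0)\times S$. A subsequence converges weakly in
$H^1$ and, by Rellich's theorem, almost everywhere. Each nonlinear term of
\eqref{eq:red} is a polynomial in $(U,h)$ times one of $U$, $\nabla U$,
$\nabla h$, $R\pa_th$, and these four factors converge weakly in $L^2$. Since
$\bigcup V_n$ is dense in $H^2_0(S)$, the limit solves \eqref{eq:red} with the
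given data. It inherits $b\ge m/2$ and the bounds \eqref{eq:bound}, so it is a
Gevrey-2 solution. Since $Z$ is continuous in $L^2$, the bounds on $Z$ and
$\pa_yZ$ hold at every time.

\subsubsection{Uniqueness.}
Let $Z'$ be another Gevrey-2 solution with the same data. Choose $\delta_1>0$
smaller than the radii of both solutions. At radii up to $\delta_1$, we are in
case (b) with index $5$, and $[Z]_7+[Z']_7\le M'$ on $[0,T_0]$ for some $M'$.
Apply Proposition~\ref{prop:main} with radius $\delta_1-K't$, where
$K'=C_*(1+M'+M'^8)$. It gives $Z=Z'$ up to time $\min(T_0,\delta_1/K')$.
Finitely many repetitions cover $[0,T_0]$.

\subsubsection{The estimates.}
Since $\lambda\le\delta_0/4$, we have
\begin{equation}\label{eq:radius}
 \|g\|_{\frac{\delta_0}2;s+1}\lesssim\|g\|_0.
\end{equation}
As $r-\frac32=s-2$, the estimate \eqref{eq:u} follows from \eqref{eq:bound}.

We turn to \eqref{eq:h}. As $r-\frac14=s-\frac34$, \eqref{eq:bound} gives
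$\int_0^{T_0}\|\pa_th\|^2_{s-3/4}\,dt\lesssim M_0^2/K$, and we take
$K\ge M_0^2/c_0$. The other two integrals are $O(T_0M_0^2)$, and
$\|h(t)\|_{\delta_0/2;s-1/4}\le\sqrt{c_0}+CtM_0$. These terms satisfy
\eqref{eq:h} once $T_0$ is small.

For the remaining term, write $\pa_{tt}h-\frac\gamma\beta\Delta_\eps h=g$. Here
$g=-\beta^{-1}(\pa_th+U\cdot\nabla h)$ satisfies
$\|g\|_{\delta_0/2;s}\lesssim\|g\|_2\lesssim M_0+M_0^2$. The mode
$e^{ix\xi}\sin n\pi y$ oscillates with frequency
$\omega=(\gamma/\beta)^{1/2}(\eps^2\xi^2+n^2\pi^2)^{1/2}$, and
$n|\sin\omega t|/\omega\lesssim\min(nt,1)$. Duhamel's formula for its
coefficient gives
\[
 n|\hat h(t)|\le n|\hat h_\ini|+C\min(nt,1)\,|\hat h^1_\ini|
 +C\int_0^t|\hat g|\,d\tau.
\]
Take the norm of $\cG^{\delta_0/2;s-3/4}$. As $t\to0$, the middle term tends to
zero by dominated convergence and the last is $O(t)$, both uniformly in $\eps$.
For small $T_0$ they contribute at most $\sqrt{c_0}$. This proves
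\eqref{eq:h}.\qed

\section{Justification of the hydrostatic limit}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Keep $\mu$, $r$, $M$ and $\lambda$ from Section~\ref{sec:exist}. The
hydrostatic solution $Z^0$ solves \eqref{eq:red} for the parameter $\eps$ with
right-hand sides
\[
 F=\eps^2\big(-\pa_{xx}u^0,\ (\pa_t+U^0\cdot\nabla-\Delta_\eps)v^0\big),\qquad
 G=-\gamma\eps^2\pa_{xx}h^0.
\]
Using $\pa_yv^0=-\pa_xu^0$, \eqref{eq:y}, \eqref{eq:prod} and \eqref{eq:bound},
we find
\[
 \|(F,G)\|_{r-3}\lesssim\eps^2\big(M_0+M_0^2+\|\pa_tu^0\|_{r-2}\big).
\]
Moreover, $[Z^\eps]_{r-3}+[Z^0]_{r-1}\le2M_0=M$. So case (b) of
Proposition~\ref{prop:main} applies at index $r-3$, and
\[
 [Z^\eps-Z^0]^2_{r-3}\lesssim\int_0^{T_0}\|(F,G)\|^2_{r-3}\,dt\le C'\eps^4.
\]
The theorem follows from \eqref{eq:radius}.
\end{proof}

\section{Global well-posedness in Gevrey-2 class}\label{sec:global}

\begin{proof}[Proof of Theorem \ref{thm:global}]
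We apply Proposition~\ref{prop:main} to the Galerkin solutions, with $Z'=0$,
$r=s-\frac12$ and $m=1$. The inequality
$\mu^2\langle\xi\rangle\le1+\mu^3\langle\xi\rangle^{3/2}$ gives
$\mu^2\|h\|_r^2\le\|h\|^2_{r-1/2}+\mu[Z]^2_{r+1/4}$. Together with
\eqref{eq:y}, this shows that
\[
 \theta[Z]_r^2\le c\,\cD_r(Z)+\mu[Z]^2_{r+\frac14}
\]
for some $\theta=\theta(\alpha,\beta,\gamma)>0$. Hence, as long as
\eqref{eq:hyp} holds, \eqref{eq:main} and \eqref{eq:init} give
\begin{equation}\label{eq:decay}
 [Z(t)]_r\le C\kappa e^{-\theta t/2}.
\end{equation}
Choose
\[
 \mu(t)=M(t)=\mu_0e^{-\theta t/4},\qquad \lambda(t)=3C_*\int_0^t\mu\,d\tau,
\]
with $\mu_0\in(0,1]$ so small that $\lambda\le\delta_0/4$ for all time. The
third condition in \eqref{eq:hyp} is then satisfied. We have
$\mu M=\mu_0^2e^{-\theta t/2}$ and
$\|h\|_{L^\infty}\lesssim\|\pa_yh\|_1\lesssim[Z]_r$. So, for small $\kappa_0$,
\eqref{eq:decay} keeps the other two conditions strict. Thus \eqref{eq:decay}
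holds for all $t\ge0$. The passage to the limit and the uniqueness argument of
Section~\ref{sec:exist} apply on every bounded interval, and
\eqref{eq:radius} gives the stated decay.
\end{proof}

\section{Appendix: Products in Gevrey spaces}

The following estimates are standard; compare the appendix of \cite{RZ}. For
functions of $x$ alone, write $|g|_r=\|A_rg\|_{L^2(\mathbb R)}$.

\begin{lemma}\label{lem:prod}
Let $0\le r\le s$ and $\sigma\in\{0,\frac14\}$. Uniformly for radii in
$[0,\delta_0]$,
\begin{align}
 |ag|_r&\lesssim|a|_2|g|_r+|a|_r|g|_2,\label{eq:prod}\\
 \|\Lambda^{-\sigma}[A_r,a]g\|_{L^2(\mathbb R)}
 &\lesssim|a|_2|g|_{r-\frac12-\sigma}+|a|_r|g|_2.\label{eq:comm}
\end{align}
\end{lemma}

\begin{proof}
The symbols satisfy $A_0(\xi+\eta)\le A_0(\xi)A_0(\eta)$ and
$|\pa_\xi A_r|\lesssim A_{r-1/2}$. Let $\xi$ be the frequency of $a$ and $\eta$
that of $g$. If $|\eta|\le2|\xi|$, then
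\[
 A_r(\xi+\eta)+A_r(\eta)\lesssim A_r(\xi)A_0(\eta).
\]
If $|\eta|>2|\xi|$, then $\langle\eta+\tau\xi\rangle$ is comparable to
$\langle\eta\rangle$ for $0\le\tau\le1$. Hence
$A_r(\xi+\eta)\lesssim A_0(\xi)A_r(\eta)$ and, by the mean value theorem,
\[
 \langle\xi+\eta\rangle^{-\sigma}|A_r(\xi+\eta)-A_r(\eta)|
 \lesssim A_1(\xi)A_{r-\frac12-\sigma}(\eta).
\]
Both estimates now follow from Young's convolution inequality and
$\|A_1\hat g\|_{L^1}\lesssim|g|_2$.
\end{proof}

\end{document}
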